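\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}
\numberwithin{equation}{section}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\newtheorem{alphcor}[alphthm]{Corollary}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}
\newcommand{\CB}{\mathcal B}\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}\newcommand{\CT}{\mathcal T}
\newcommand{\sC}{\mathsf C}\newcommand{\sD}{\mathsf D}
\newcommand{\sL}{\mathsf L}\newcommand{\sN}{\mathsf N}
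\newcommand{\sO}{\mathsf O}\newcommand{\fc}{\mathfrak c}
\newcommand{\RR}{\mathbb R}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\Cmax}{C^*_{\max}}\newcommand{\Cred}{C^*_{\rm red}}
\newcommand{\Cess}{C^*_{\rm ess}}\newcommand{\Ktop}{K^{\rm top}_*}
\DeclareMathOperator{\Prim}{Prim}\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Baum--Connes and the UCT for inverse semigroup Fell bundles]
{The Baum--Connes conjecture and the UCT for Fell bundles over inverse semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Higson--Kasparov--Tu theorem to Fell bundles over inverse
semigroups, and so to non-Hausdorff \'etale groupoids. The assembly map recently
defined by Mart\'inez can fail to be surjective for an amenable groupoid. We
construct a different one, which extends the classical map for groups and
satisfies a going-down principle. We prove that it is an isomorphism for the
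maximal algebra under a Borel form of the Haagerup property. We deduce that every
separable nuclear reduced cross-sectional algebra with type I unit fiber satisfies
the UCT. For essential algebras this statement is equivalent to the full UCT
problem, but we prove it for a class that includes the groupoid of germs of
Thompson's group $T$.
\end{abstract}
\maketitle

\section{Introduction}

Two basic questions about the $C^*$-algebra of a dynamical system are whether its
$K$-theory can be assembled from local data, and whether it satisfies the
Universal Coefficient Theorem (UCT). Higson and Kasparov \cite{HK} answered both
for groups with the Haagerup property, and Tu \cite{Tu} extended their theorem to
Hausdorff groupoids. From Tu's theorem, Barlak and Li \cite{BL} derived the UCT
for separable nuclear algebras with a Cartan subalgebra. Kwa\'sniewski, Li and
Skalski \cite{KLS} derived it for continuous Fell bundles with type I unit fiber
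over Hausdorff \'etale groupoids with the Haagerup property.

Groupoids of germs, however, are often not Hausdorff, and then Tu's method has
nothing to start from. A continuous function of negative type vanishes on the
closure of the unit space, so an amenable groupoid need not carry a proper one.
Passing to the Hausdorff cover does not help directly, since it can lose
$K$-theory \cite[Example 7.5]{BGHL}. The UCT is known for algebras of self-similar
actions, through Cuntz--Pimsner models \cite{MS,KMu}. The extension of Tu's UCT
theorem to non-Hausdorff twisted groupoids is posed as an open problem in
\cite[Problem 10.19]{KMu}.

Mart\'inez \cite[Theorem F]{Mar} recently defined an assembly map for every Fell
bundle $\CB=(B_s)_{s\in S}$ over an inverse semigroup. It takes values in the
$K$-theory of $\Cmax(\CB)$, of $\Cred(\CB)$, or of the quotients obtained by
discarding an invariant set $D_0$ of units. He left open when it is an
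isomorphism. We show in Example \ref{ex:dumbbell} that it already fails to be
surjective for an amenable groupoid with commutative $C^*$-algebra. The reason is
that its domain is built from proper Hausdorff spaces, and there are too few of
these. Our first result replaces that domain. Below, $S$ is countable and $\CB$ is
separable and saturated.

\begin{alphthm}[cf.\ Theorem \ref{thm:assembly}]\label{A}
For every quotient $A$ of $\Cmax(\CB)$ there is a natural assembly map
$\mu_A\colon \Ktop(S;A)\to K_*(A)$. It is an isomorphism when $A$ is proper. Its
domain satisfies the going-down principle with respect to subsemigroups lying
below finitely many elements of $S$. For actions of discrete groups it is the
classical Baum--Connes map.
\end{alphthm}

The main result is the following. Its hypothesis concerns positive definite
kernels with values in the center of $B_1^{**}$, so it involves no continuity.

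\begin{alphthm}[cf.\ Theorem \ref{thm:main}]\label{B}
If $\CB$ has the Haagerup property of Definition \ref{def:H}, then the assembly
map of $\Cmax(\CB)$ is an isomorphism, induced by an $E$-equivalence. This holds
for every Fell bundle over a second countable \'etale groupoid $G$, Hausdorff or
not, that has Borel positive definite functions vanishing at infinity and tending
to $1$ uniformly on compact sets. If $G$ is amenable, the same conclusion holds
for $\Cred(\CB)$.
\end{alphthm}

\begin{alphthm}[cf.\ Theorem \ref{thm:uct}]\label{C}
Suppose that the unit fiber of $\CB$ is of type I and that $\Cred(\CB)$ is nuclear.
Then the assembly map of $\Cred(\CB)$ is an isomorphism, and $\Cred(\CB)$ satisfies
the UCT. In particular, the UCT holds for
\begin{enumerate}
\item every nuclear $\Cred(G,\Sigma)$, where $(G,\Sigma)$ is a second countable
twisted \'etale groupoid, not necessarily Hausdorff;
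\item every separable nuclear $C^*$-algebra with a noncommutative Cartan
subalgebra of type I, in the sense of Exel \cite{Exe}.
\end{enumerate}
\end{alphthm}

Item (i) is the non-Hausdorff version of the UCT theorem of Tu and Barlak--Li. It
also gives information about essential algebras with nonzero singular ideal.

\begin{alphcor}\label{D}
Let $G$ be a second countable \'etale groupoid with $\Cred(G)$ nuclear. If $G$ has
only countably many dangerous units, and their isotropy groups are virtually
abelian, then $\Cess(G)$ satisfies the UCT. This applies to the groupoid of germs
of Thompson's group $T$ on the circle, a case left open by Scarparo \cite{Sca}.
\end{alphcor}

\noindent\emph{Remark.} The completions in these statements cannot be changed
freely. Theorem \ref{B} is false for reduced algebras without amenability, and for
essential algebras even with it. The UCT part of Theorem \ref{C}, stated for
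essential algebras, is equivalent to the UCT for all separable nuclear algebras.
See Section \ref{sec:limits}. We do not settle the case of the approximation
property with an arbitrary unit fiber; see Question \ref{question}.

\medskip

The assembly map is a concrete version of the localization approach of Meyer and
Nest \cite{MN}; see \cite{BP,Mao} for Hausdorff groupoids. The analytic input for
Theorem \ref{B} is the weighted Bott--Dirac operator of Higson and Kasparov
\cite{HK,HKT}, used in a field as in \cite{Tu}. We prove the estimates we need.
The new point is that the Borel kernels, \emph{together with the projections that
record where two elements of $S$ have the same germ}, can be made continuous
inside the asymptotic algebra. This lets us factor the identity of $\Cmax(\CB)$
asymptotically through a proper algebra, whose structure we never have to compute.

Section \ref{sec:setup} fixes the setting. Section \ref{sec:assembly} proves
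Theorem \ref{A}. Section \ref{sec:H} introduces the Haagerup property and
regularizes the kernels, and Section \ref{sec:main} proves the isomorphism theorem.
Section \ref{sec:apps} contains the applications and the counterexamples.

\section{Graded algebras and their dynamics}\label{sec:setup}

All $C^*$-algebras are separable, apart from the evident exceptions such as
multiplier algebras, biduals and asymptotic algebras. Sums and products of
subspaces denote closed linear spans. \'Etale groupoids have locally compact
Hausdorff unit spaces, except for the dual groupoids defined below.

Throughout, $S$ is a countable inverse monoid in which any two elements have a
meet $s\wedge t$, and $r(s)\coloneqq ss^*$. Multiplication distributes over meets.
These assumptions cost nothing. Given a Fell bundle over any countable inverse
semigroup, adjoin a unit if needed. Then pass to the smallest family of subsets
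that contains the principal order ideals and is closed under products, inverses
and intersections. This is a countable inverse monoid ordered by inclusion
\cite[\S1.4]{Law}. The fibers $B_\sigma=\sum_{s\in\sigma}B_s$ form a Fell bundle
with the same $C^*$-algebras. We always make this replacement. For a group it only
adds a zero, with zero fiber.

\subsection{Gradings}
\begin{definition}
A \emph{graded algebra} is a $C^*$-algebra $A$ with closed subspaces $A_s$, for
$s\in S$, such that $A=\sum_sA_s$, $A_sA_t\subseteq A_{st}$, $A_s^*=A_{s^*}$, and
$A_s\subseteq A_t$ for $s\le t$. It is \emph{saturated} if always $A_sA_t=A_{st}$.
It is \emph{maximal} if every representation of the family $(A_s)$ that respects
products, adjoints and inclusions extends to $A$.
\end{definition}

Every quotient of $\Cmax(\CB)$ is a saturated graded algebra, and $\Cmax(\CB)$ is
maximal. In any graded algebra, $A_1$ contains an approximate unit of $A$. For an
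idempotent $e$, the space $A_e$ is an ideal of $A_1$ and $A_{es}=A_eA_s$. An ideal
$I$ of $A$ is \emph{graded} if it is generated by $I_1=I\cap A_1$. Then $I$ is
graded by $I\cap A_s=I_1A_s=A_sI_1$, and $A/I$ is graded by the images of the
$A_s$. We call $A/I$ a \emph{graded quotient}. For positive $a\in A_1$, the
hereditary subalgebra $aAa$ is graded by the spaces $aA_sa$.

Let $X=\Prim(A_1)$, and let $X_s\subseteq X$ be the open set of the ideal
$A_sA_s^*$. By the Rieffel correspondence, closed sub-bimodules of $A_s$ correspond
to open subsets of $X_s$, and $A_s$ induces a homeomorphism $X_s\to X_{s^*}$,
written $x\mapsto s^{-1}x$. The \emph{dual groupoid} $G(A)$, cf.\ \cite{KM},
consists of the germs $[x,s]$ with $x\in X_s$, where $[x,s]=[x,t]$ if and only if
$x\in X_{s\wedge t}$. The germ $[x,s]$ has range $x$ and source $s^{-1}x$, and
$[x,s][s^{-1}x,t]=[x,st]$. Graded ideals correspond to invariant open subsets
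of $X$.

\subsection{Asymptotic morphisms}
For a closed subspace $Z$ of a $C^*$-algebra, put
$Z_\fc=C_b([1,\infty),Z)/C_0([1,\infty),Z)$. An asymptotic morphism
$A\dashrightarrow C$ is a $*$-homomorphism $A\to C_\fc$. It is \emph{graded} if it
maps each $A_s$ into $(C_s)_\fc$.

We use only non-equivariant $E$-theory \cite{GHT}, \cite[\S25]{Bla}. The composite
of asymptotic morphisms $\sigma$ and $\sigma'$ is represented by
$\sigma'_\fc\circ\sigma\colon A\to(C_\fc)_\fc$. A $*$-homomorphism into
$(C([0,1],C)_\fc)_\fc$ is a homotopy between such composites. Extensions give long
exact sequences, and inclusions of full hereditary subalgebras are equivalences.
Inductive limits in the first variable give Milnor $\varprojlim^1$ sequences.

Write $A\sim0$ if $E(A,A)=0$. This property passes to extensions and to sequential
inductive limits. It also holds for the limit of any sequence whose connecting
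maps vanish in $E$-theory.

\section{Properness and the assembly map}\label{sec:assembly}

\subsection{The obstruction algebra}
A \emph{coefficient system} is a nuclear $C^*$-algebra $\sD$ with closed subspaces
$\sD^t$, for $t\in S$, such that
\[
\sD^s\sD^t\subseteq\sD^{st},\qquad(\sD^t)^*=\sD^{t^*},\qquad
\sD^{t^*t}=(\sD^t)^*\sD^t,\qquad \sD^t\subseteq\sD^s\ \text{ for }s\le t.
\]
Note that the last inclusion reverses the order. For a graded algebra $A$, define
a new graded algebra by
\[
A\boxtimes\sD=\sum_tA_t\otimes\sD^t\subseteq A\otimes\sD,\qquad
(A\boxtimes\sD)_s=\sum_{t\le s}A_t\otimes\sD^t .
\]
Coefficient systems can be tensored degreewise, and
$(A\boxtimes\sD)\boxtimes\sD'=A\boxtimes(\sD\otimes\sD')$.

Let $\Omega$ be the set of nonempty finite subsets $\omega\subseteq S$ on which $r$
is constant, and let $r(\omega)$ be that constant. The monoid $S$ acts on $\Omega$
by left multiplication. Put
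\[
S(\omega,\omega')=\{t\in S: t^*t\le r(\omega'),\ t\omega'=r(t)\omega\}.
\]
These sets are order ideals, with $S(\omega,\omega')^*=S(\omega',\omega)$ and
$S(\omega,\omega')S(\omega',\omega'')\subseteq S(\omega,\omega'')$. Every
$t\in S(\omega,\omega')$ lies below an element of the finite set
$\omega\omega'^*$, since $ts'=r(t)s$ gives $t=r(t)ss'^*$. Also, if
$t^*t\in S(\omega,\omega')$, then $t\in S(t\omega,\omega)\cap S(t\omega,\omega')$.
Hence
\[
\sO^t=\overline{\operatorname{span}}\{e_{\omega,\omega'}:t\in S(\omega,\omega')\}
\subseteq\CK(\ell^2\Omega)
\]
defines a coefficient system $\sO$.

Let $0\to\CK\to\CT_0\to C_0(\RR)\to0$ be the reduced Toeplitz extension, so that
$\CT_0\sim0$. Define a coefficient system $\sL$ by
\[
\sL^t=\CK(\ell^2\Omega)\otimes\CK+\sO^t\otimes\CT_0
\subseteq\CK(\ell^2\Omega)\otimes\CT_0 .
\]
Fix a rank one projection $q_0\in\CK(\ell^2\Omega)\otimes\CK$. It lies in every
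$\sL^t$, so we may form $\sN=\varinjlim\sL^{\otimes n}$ along the maps
$d\mapsto d\otimes q_0$. Write $\sN_nA=A\boxtimes\sL^{\otimes n}$ and
$\sN A=A\boxtimes\sN=\varinjlim\sN_nA$. There are natural extensions
\begin{equation}\label{eq:ext}
0\to\sN_nA\otimes\CK(\ell^2\Omega)\otimes\CK\to\sN_{n+1}A\to
(\sN_nA\boxtimes\sO)\otimes C_0(\RR)\to0 .
\end{equation}

\begin{definition}
Let $\sC A=\{h\in C_0((0,1],\sN A):h(1)\in A\}$ be the mapping cone of the
inclusion $A=\sN_0A\subseteq\sN A$. Put $\Ktop(S;A)=K_*(\sC A)$. The
\emph{assembly map} $\mu_A\colon\Ktop(S;A)\to K_*(A)$ is induced by evaluation
at~$1$.
\end{definition}

Thus $\sC A\to A$ is an $E$-equivalence if and only if $\sN A\sim0$.

\begin{lemma}\label{lem:N}
\begin{enumerate}
\item $\sN$ acts on graded asymptotic morphisms, compatibly with composition,
suspension and homotopy.
\item If $I$ is a graded ideal, then $0\to\sN I\to\sN A\to\sN(A/I)\to0$ is exact.
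\item If $a\in A_1$ is positive and $I=AaA$, then $\sN(aAa)$ is a full hereditary
subalgebra of $\sN I$.
\item If every nonzero graded quotient of $A$ has a nonzero graded ideal $I$ with
$\sN I\sim0$, then $\sN A\sim0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By nuclearity, $A\to C_\fc$ induces $A\otimes\sN\to(C\otimes\sN)_\fc$. This
maps $A_t\otimes\sN^t$ into $(C_t\otimes\sN^t)_\fc$. The compatibilities can be
read off on elementary tensors.

(ii) An element $z$ of the kernel lies in $I\otimes\sN$, again by nuclearity. So
$z=\lim z(u_i\otimes1)\in\sN I$, where $(u_i)$ is an approximate unit of $I_1$.

(iii) Clearly $\sN(aAa)=a(\sN A)a$. Let $J\subseteq\sN I$ be the ideal that it
generates. The space $I_t$ is spanned by elements $bac$ with $b\in A_s$,
$c\in A_u$ and $u=s^*t$. For $d\in\sN^t$ we have
$d^*d\in\sN^{t^*t}\subseteq\sN^{u^*u}=(\sN^u)^*\sN^u$. Hence
$c^*a^2c\otimes d^*d\in J$. A multiple of this element dominates
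$(bac\otimes d)^*(bac\otimes d)$, so $bac\otimes d\in J$.

(iv) Transfinite induction gives a composition series of graded ideals whose
subquotients $I$ satisfy $\sN I\sim0$. It is countable by separability. Now use
(ii) and the fact that $\sN$ preserves closures of increasing unions.
\end{proof}

\subsection{Proper algebras}
\begin{definition}
A positive element $a\in A_1$ is \emph{wandering} if there is a finite
$F\subseteq S$ with $aA_sa\subseteq\sum_{f\in F}A_{s\wedge f}$ for all $s\in S$.
The graded algebra $A$ is \emph{proper} if its wandering elements generate it as
an ideal.
\end{definition}

For example, $A\boxtimes\sO$ is proper for every $A$. Indeed, for positive
$a\in A_{r(\omega)}$ the element $a\otimes e_{\omega,\omega}$ is wandering, with
$F=\omega\omega^*$.

\begin{proposition}\label{prop:proper}
If $A$ is proper, then $\sN A\sim0$. If moreover $A_1$ is of type I, then so is $A$.
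\end{proposition}
\begin{proof}
Both hypotheses pass to graded quotients. By a composition series argument it is
therefore enough, for $A\ne0$, to find one nonzero graded ideal with the required
property. Let $G=G(A)$. The open support $U\subseteq X$ of a nonzero wandering
element has the property that every arrow of $G|_U$ is a germ of an element of a
fixed finite set $F$.

For $x\in X$, let $\Lambda(x)$ be the set of arrows with range $x$ and source in
$U$. For $\omega\in\Omega$, let $W_\omega$ be the interior of
\[
\Bigl\{x\in\bigcap_{s\in\omega}X_s:\Lambda(x)=\{[x,s]:s\in\omega\}\Bigr\},
\]
and put $W=\bigcup_\omega W_\omega$. To see that $W\ne\emptyset$, choose $x\in U$
for which $F(x)=\{f\in F:x\in X_f,\ f^{-1}x\in U\}$ is maximal. This set is
nonempty and constant near $x$. So $x\in W_\omega$ for $\omega=eF(x)$, where
$e=\prod_{f\in F(x)}r(f)$. Next, if $x\in X_t$ and $t^{-1}x\in W_{\omega'}$, then
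$x\in W_{t\omega'}$. Hence $W$ is invariant, and it defines a nonzero graded
ideal $I$.

Suppose that such a point $x$ also lies in $W_\omega$. Then $\omega$ and $t\omega'$
have the same germs at $x$. So $e\omega=et\omega'$ for some idempotent
$e\le r(t\omega')$ with $x\in X_e$. It follows that $et\in S(\omega,\omega')$ and
$x\in X_{et}$. Writing $J_\omega\subseteq I_1$ for the ideal of $W_\omega$, we have
shown that
\begin{equation}\label{eq:split}
J_\omega I_tJ_{\omega'}\subseteq\sum\{I_u:u\le t,\ u\in S(\omega,\omega')\}.
\end{equation}

There are positive $v_\omega\in M(I_1)$ with $v_\omega I_1\subseteq J_\omega$ and
$\sum v_\omega^2=1$ strictly. To find them, take an increasing sequential
approximate unit in the Pedersen ideal of $I_1$. Split each of its increments into
finitely many positive elements of the ideals $J_\omega$, and collect terms.

Let $Q=\sN_nI$, and view $v=(v_\omega)$ as an isometric column over $M(Q)$. By
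\eqref{eq:split} and the order reversal in $\sL^{\otimes n}$, we have
$vQv^*\subseteq Q\boxtimes\sO$. The connecting map $Q\to Q\boxtimes\sL$ has the same
$E$-class as $z\mapsto vzv^*\otimes e_{00}$. The latter factors through
$(Q\boxtimes\sO)\otimes\CT_0\sim0$. So all connecting maps vanish, and $\sN I\sim0$.

Now let $A_1$ be of type I. We shrink $U$ finitely many times, keeping it open and
nonempty. First make it Hausdorff. Then arrange that each $f\in F$ either has no
germ in $G|_U$ or fixes all of $U$. Finally, arrange that each of the open
conditions $[x,f]=[x,f']$ and $[x,f][x,f']=[x,f'']$ holds everywhere or nowhere
on $U$. Then $G|_U=U\times H$ for a finite group $H$.

Let $J\subseteq A_1$ be the ideal of $U$. The nonzero spaces $JA_fJ$ form a
saturated Fell bundle over $H$, and they span $JAJ$. The algebra of this bundle
acts faithfully by compact operators on the direct sum of the fibers, which is a
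Hilbert $J$-module. So it is of type I. Hence so are $JAJ$ and the graded ideal
$AJA$.
\end{proof}

\subsection{Properties of the assembly map}
Call an inverse subsemigroup $R\subseteq S$ \emph{bounded} if it is an order ideal
and lies below finitely many elements of $S$. For $R\subseteq S$ write
$A_R=\sum_{t\in R}A_t$.

\begin{theorem}\label{thm:assembly}
\begin{enumerate}
\item If $A$ is proper, then $\mu_A$ is an isomorphism.
\item Let $A\to A'$ be a graded $*$-homomorphism of saturated graded algebras. If
$K_*(A_R)\to K_*(A'_R)$ is an isomorphism for every bounded $R$, then so is
$\Ktop(S;A)\to\Ktop(S;A')$.
\item If $A=B\rtimes_{\rm red}\Gamma$ for a countable group $\Gamma$, then $\mu_A$
is naturally isomorphic to the Baum--Connes map with coefficients in $B$.
\end{enumerate}
\end{theorem}
\begin{proof}
Item (i) is Proposition \ref{prop:proper}. For the others, write
$\sC A=\varinjlim\sC_nA$, where $\sC_nA$ is the cone of $A\subseteq\sN_nA$. The
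algebra $\sC_0A$ is contractible. By \eqref{eq:ext}, $\sC_{n+1}A$ has an ideal
equivalent to $\sC_nA$, with quotient $(\sN_nA\boxtimes\sO)\otimes C_0(\RR^2)$.

(ii) We have $\sN_nA\boxtimes\sO\cong\sN_n(A\boxtimes\sO)$. By \eqref{eq:ext} and
the five lemma, it therefore suffices to obtain an isomorphism on $K_*(Q)$ for
$Q=A\boxtimes\sO^{\otimes m}$ and $m\ge1$.

Enumerate $\Omega^m$, and let $p_1,p_2,\dots\in M(Q)$ be the diagonal matrix units.
Then $p_iQp_j\cong A_{S(i,j)}$, where $S(i,j)$ is an intersection of $m$ sets of
the form $S(\omega,\omega')$. Filter $Q$ by the ideals
$Q^{(i)}=\sum_{j\le i}Qp_jQ$. The projection $p_i$ is full in $Q^{(i)}/Q^{(i-1)}$.
By saturation its corner is $A_R/A_{R'}$, where $R=S(i,i)$ and
$R'=\bigcup_{j<i}S(i,j)S(j,i)$. Both are bounded, with $R'$ possibly empty. The
five lemma and continuity of $K$-theory finish the argument.

(iii) Each of the $\Gamma$-graded algebras $Q$ constructed from $A$ is saturated
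and has a faithful conditional expectation onto $Q_1$. Its dual $\Gamma$-algebra
$\widehat Q=\sum_{g,h}Q_{g^{-1}h}\otimes e_{g,h}$ therefore satisfies
$\widehat Q\rtimes_{\rm red}\Gamma\cong Q\otimes\CK(\ell^2\Gamma)$ naturally. For
finite $H\le\Gamma$, the algebra $\widehat Q\rtimes H$ is Morita equivalent to
$Q_H$. Also, $\widehat A$ is equivariantly Morita equivalent to $B$.

Let $K^{\rm cl}_*(Q)\to K_*(Q)$ be the classical assembly map of $\widehat Q$. The
functor $K^{\rm cl}_*$ is half exact for equivariantly semisplit extensions, such as
ours, and commutes with inductive limits. The classical map is an isomorphism for
algebras induced from finite subgroups. See \cite{CE} for these facts. The dual
of $\sN_nA\boxtimes\sO$ is fibered over the proper $\Gamma$-set of nonempty finite
subsets of $\Gamma$, so it is a direct sum of such induced algebras. Hence
$K_*^{\rm cl}(\sC A)\to K_*(\sC A)$ is an isomorphism.

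For finite $H$ we have $(\sN A)_H=\sN(A_H)\sim0$, since $A_H$ is proper. The
classical going-down principle \cite{CEO} then gives $K_*^{\rm cl}(\sN A)=0$. So
$K_*^{\rm cl}(\sC A)\to K_*^{\rm cl}(A)$ is an isomorphism too, and naturality
gives (iii).
\end{proof}

\section{A Haagerup property in the bidual}\label{sec:H}

Let $A$ be a graded algebra and $B=A_1$. A \emph{kernel} is a map
$k\colon S\times S\to Z(B^{**})$ such that
\begin{enumerate}[label=\textup{(K\arabic*)}]
\item all matrices $[k(s_i,s_j)]$ are positive, and $\|k(s,t)\|\le1$;
\item $k(us,ut)\,b=b\,k(s,t)$ for $u\in S$ and $b\in A_u$;
\item $k(es,t)\,b=k(s,t)\,b$ for idempotents $e$ and $b\in A_e$.
\end{enumerate}
The \emph{regular kernel} $k_0(s,t)$ is the support projection of the ideal
$A_{r(s\wedge t)}$. It satisfies (K1) because each character of $Z(B^{**})$ turns it
into the indicator function of a partial equivalence relation. Conditions (K2) and
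(K3) follow from $us\wedge ut=u(s\wedge t)$ and $es\wedge t=e(s\wedge t)$.

\begin{definition}\label{def:H}
A kernel $k$ \emph{vanishes at infinity} if for each $\varepsilon>0$ there is a
finite $F\subseteq S$ with
\[
|k(1,s)|\le\varepsilon+\sum_{f\in F}k_0(s,f)\qquad\text{for all }s\in S.
\]
It has \emph{bounded support} if this also holds for $\varepsilon=0$. We say that
$A$, or the bundle $(A_s)$, has the \emph{Haagerup property} if there are kernels
$k_n$, for $n\ge1$, that vanish at infinity and satisfy $\|k_n(1,s)b-b\|\to0$ for
all $s\in S$ and $b\in A_s$.
\end{definition}

\begin{example}\label{ex:groupoid}
Let $G$ be a second countable \'etale groupoid with unit space $X$. Let $S$ be a
countable inverse monoid of open bisections that is a basis and is closed under
intersections. A Fell bundle over $G$ is a Fell bundle over $S$ with a compatible
$C_0(X)$-structure on $B$ \cite{BMe}. So bounded Borel functions on $X$ define
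elements of $Z(B^{**})$.

Write $[x,s]$ for the arrow of $s$ with range $x$. Given a Borel positive definite
function $\phi$ on $G$ with $|\phi|\le1$, put
\[
k(s,t)(x)=\phi([x,s]^{-1}[x,t])
\]
where both arrows exist, and $0$ elsewhere. This is a kernel. It vanishes at
infinity if each set $\{|\phi|>\varepsilon\}$ is covered by finitely many elements
of $S$, for instance if it lies in a compact set. If $\phi_n\to1$ uniformly on
compact sets, then $k_n(1,s)b\to b$ for $b\in B_s$. So the groupoid hypothesis of
Theorem \ref{B} gives the Haagerup property for all Fell bundles over $G$.

If $G$ is topologically amenable, with compactly supported approximate invariant
means $m_n$ as in \cite{BGHL}, then
$\phi_n(g)=\sum_hm_n(h)^{1/2}m_n(g^{-1}h)^{1/2}$ gives kernels of bounded support.
The formula for $k$ also applies to any graded algebra $A$ with $A_1$ commutative,
with $G=G(A)$.
\end{example}

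The next lemma moves the kernels from $B^{**}$ to $B_\fc$. The projections
$k_0(s,t)$ need not remain projections. In return, they land in the asymptotic
algebras of the ideals $A_{r(s\wedge t)}$. The convexity argument is Arveson's
\cite{Arv}. A related passage from the bidual to central sequences is made for
amenable group actions in \cite{OS}.

\begin{lemma}\label{lem:reg}
Let $k_n$, for $n\ge1$, be kernels vanishing at infinity. There are finite sets
$F_n\subseteq S$ and commuting normal elements $\bar k_n(s,t)\in B_\fc$, for
$n\ge0$, such that each $\bar k_n$ satisfies \textup{(K1)--(K3)} and, for $n\ge1$,
\begin{gather}
\bar k_0(s,t)\in(A_{r(s\wedge t)})_\fc,\label{eq:ideal}\\
\re\bar k_n(1,s)\le n^{-2}+\textstyle\sum_{f\in F_n}\re\bar k_0(s,f),\label{eq:decay}\\
\|\bar k_n(1,s)b-b\|\le\|k_n(1,s)b-b\|\qquad(b\in A_s).\label{eq:conv}
\end{gather}
\end{lemma}
\begin{proof}
Choose $F_n$ as in Definition \ref{def:H}, with $\varepsilon=n^{-2}$. Consider
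families $l=(l_n(s,t))$ in $B$. Ask that $l$ satisfy (K1)--(K3), \eqref{eq:decay},
\eqref{eq:conv} and $l_0(s,t)\in A_{r(s\wedge t)}$, with $b$ running through
countable dense sets. This is a countable list of conditions of the form
$T_i(l)\in C_i$. Here $T_i$ is a bounded real-linear function of finitely many
entries, and $C_i$ is a convex set. By the Goldstine and Kaplansky theorems,
$T_i^{**}(k)$ lies in the weak$^*$ closure of $C_i$.

For each $j$, the convex set $\{(T_i(l)-c_i)_{i\le j}:c_i\in C_i\}$ therefore has
$0$ in its weak closure, and hence in its norm closure. We may also add finitely
many conditions saying that an entry commutes with a given element of $B$, since
$k$ is central.

So we can choose, inductively, finitely supported families $l^{(j)}$ with two
properties. They satisfy the first $j$ conditions up to $1/j$. Their first $j$
entries commute up to $1/j$ with all entries of $l^{(1)},\dots,l^{(j-1)}$. By
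convexity, the Ces\`aro means $j^{-1}\sum_{i\le j}l^{(i)}$ satisfy every condition
asymptotically. Any two of their entries commute asymptotically, because the terms
with equal indices contribute only $O(1/j)$ to the commutator. Consecutive means
differ by $O(1/j)$ in each entry, so linear interpolation defines the required
elements of $B_\fc$. They are normal because $\bar k_n(s,t)^*=\bar k_n(t,s)$.
\end{proof}

\section{The isomorphism theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
If $A$ is a maximal graded algebra with the Haagerup property, then $\sN A\sim0$.
In particular, $\mu_A$ is an isomorphism.
\end{theorem}

The proof needs some estimates on a single Hilbert space, and then a field of such
spaces.

\subsection{The Bott--Dirac operator}
For a complex Hilbert space $V$, let $\CF(V)=\operatorname{Sym}(V)\otimes\Lambda(V)$
be the product of the bosonic and fermionic Fock spaces. Let $\epsilon$ be the
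parity operator of $\Lambda(V)$. Let $c(v)$ be exterior multiplication by $v$ plus
its adjoint, so that $c(v)^2=\|v\|^2$. Let $\mathsf b_i$ and $\mathsf f_i$ be the
bosonic and fermionic annihilation operators of an orthonormal basis. For bounded
self-adjoint $T$, put
\[
\partial_T=\sum_{i,j}T_{ij}(\mathsf f_i^*\mathsf b_j+\mathsf b_i^*\mathsf f_j).
\]
This operator is independent of the basis, odd, and linear in $T$, and it preserves
total degree. The commutation relations give $\partial_T^2=d\Gamma(T^2)$, the
extension of $T^2$ to $\CF(V)$ as a derivation.

A \emph{weight} is a diagonalizable self-adjoint operator $\alpha\ge1$, possibly
unbounded. The same formula in an eigenbasis defines a self-adjoint operator
$\partial_\alpha$. The algebraic Fock space over the domain of $\alpha$ is a core
for it. For $v$ in the domain of $\alpha$ and $\hbar>0$, put
\begin{equation}\label{eq:D}
D_\hbar(\alpha,v)=\sqrt\hbar\,\partial_\alpha-c(\alpha v)
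=W_v\sqrt\hbar\,\partial_\alpha W_v^*.
\end{equation}
Here $W_v$ is the Weyl unitary on $\operatorname{Sym}(V)$ with
$W_v\mathsf b_iW_v^*=\mathsf b_i-v_i/\sqrt\hbar$. The second equality is immediate
for finite combinations of eigenvectors. It extends to all $v$ by strong resolvent
convergence.

Fix $\chi\in C_c^\infty(-1,4)$ with $0\le\chi\le1$ and $\chi=1$ on $[0,1]$. With
$x\in\RR$ as a parameter, put
\[
R_\hbar(\alpha,v)=(x\epsilon+D_\hbar(\alpha,v)+i)^{-1},\qquad
p_\hbar(v)=\chi(D_\hbar(1,v)^2).
\]

\begin{lemma}\label{lem:osc}
Let $v,v',w$ lie in the domain of $\alpha$. There is a constant $C$, depending only
on $\chi$, such that the following hold.
\begin{enumerate}
\item If $\alpha'$ is a weight and a bounded perturbation of $\alpha$, then
\[
\|R_\hbar(\alpha,v)-R_\hbar(\alpha',v')\|\le
\|\alpha-\alpha'\|(1+\|\alpha v\|)+\|\alpha v-\alpha'v'\|.
\]
\item $\|[p_\hbar(w),c(v)]\|\le C\hbar\|v\|$ and
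$\|[p_\hbar(w),R_\hbar(\alpha,v)]\|\le C\hbar\|\alpha(v-w)\|$.
\item $p_\hbar(v)$ acts as a unit on $\varphi(x\epsilon+D_\hbar(\alpha,v))$ for all
$\varphi\in C_0(-1,1)$.
\item $\|p_\hbar(w)\,c(v-w)\,p_\hbar(v)\|\le4$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For bounded $T$ we have $d\Gamma(T^2)\le\|T\|^2d\Gamma(\alpha^2)$, that is,
$\|\partial_T\zeta\|\le\|T\|\|\partial_\alpha\zeta\|$. So $\partial_\alpha$ and
$\partial_{\alpha'}$ have the same domain. Since $(x\epsilon+D)^2=x^2+D^2$, we get
$\|\sqrt\hbar\,\partial_\alpha R_\hbar(\alpha,v)\|\le1+\|\alpha v\|$. Now use the
resolvent identity.

(ii) By \eqref{eq:D}, $D_\hbar(1,w)^2=\hbar W_w\,d\Gamma(1)W_w^*$, and $d\Gamma(1)$
is the total degree. So the unitary $\exp(i\tau D_\hbar(1,w)^2)$ commutes with
$\epsilon$ and with $D_\hbar(\alpha,w)$, and it conjugates $c(v)$ to
$c(e^{i\tau\hbar}v)$. Also, $D_\hbar(\alpha,v)=D_\hbar(\alpha,w)-c(\alpha(v-w))$.
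Both estimates follow by Fourier inversion of $\chi$.

(iii) Conjugating by $W_v$, we may assume $v=0$. Then $\hbar\,d\Gamma(1)$ commutes
with $x\epsilon+\sqrt\hbar\,\partial_\alpha$ and is dominated by its square.

(iv) We have $c(v-w)=D_\hbar(1,w)-D_\hbar(1,v)$ and
$\|D_\hbar(1,v)p_\hbar(v)\|\le2$.
\end{proof}

\subsection{A universal field of Fock spaces}
Let $Y$ be the compact metrizable space of sequences $y=(y_n)_{n\ge0}$ of positive
semidefinite functions $S\times S\to\mathbb C$ bounded by $1$. The monoid $S$ acts
on the right by $(yu)_n(s,t)=y_n(us,ut)$. Let $V_y$ be the Hilbert space spanned by
vectors $\xi_{n,s}(y)$ with
\[
\langle\xi_{n,s}(y),\xi_{m,t}(y)\rangle=\delta_{nm}\,y_n(s,t).
\]
These spaces form a continuous field, and so do the $\CF(V_y)$. Let $V$ and $\CF$
be the corresponding Hilbert $C(Y)$-modules. For a section $\eta$, write
$|\eta|\in C(Y)$ for its pointwise norm.

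The rule $\xi_{n,s}\mapsto\xi_{n,us}$ defines isometries $V_{yu}\to V_y$, and hence
isometries of Fock spaces. Denote both by $U_u(y)$, and put
$(u\eta)(y)=U_u(y)\eta(yu)$. Consider the closed set
\[
Y_u=\{y:\xi_{n,r(u)s}(y)=\xi_{n,s}(y)\text{ for all }n,s\}.
\]
Over $Y_u$ we have $r(u)\eta=\eta$, and $U_u$ is unitary. For an operator field $T$,
put $T^u(y)=U_u(y)T(yu)U_u(y)^*$ for $y\in Y_u$.

\begin{lemma}\label{lem:lambda}
Let $A$ be a maximal graded algebra inside a $C^*$-algebra $A'$. Let
$C(Y)\to M(A')$ be a unital $*$-homomorphism under which the coordinates $y_n$
satisfy \textup{(K2)} and \textup{(K3)}. Then
\[
\lambda(b)(\eta\otimes a)=u\eta\otimes ba\qquad(b\in A_u)
\]
defines a representation of $A$ on $\CE=\CF\otimes_{C(Y)}A'$. Suppose that
$T,T'\in\CL(\CF)$ and $\delta\in C(Y)_+$ satisfy $\|T'(y)-T^u(y)\|\le\delta(y)$ on
$Y_u$. Then
\begin{equation}\label{eq:comm}
\|T'\lambda(b)-\lambda(b)T\|\le\|\delta b\|\qquad(b\in A_u).
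\end{equation}
\end{lemma}
\begin{proof}
By (K2), $\langle u\eta,u\eta'\rangle b=b\langle\eta,\eta'\rangle$, and $b^*b$
commutes with $C(Y)$. So $\lambda(b)$ is well defined, with norm at most $\|b\|$. By
(K3), $|\xi_{n,r(u)s}-\xi_{n,s}|^2b=0$. Hence $C_0(Y\setminus Y_u)\,b=0$.

Over $Y_u$ we have $uu^*\eta=\eta$, and $u'\eta=u\eta$ whenever $u\le u'$. The first
identity gives $\lambda(b)^*=\lambda(b^*)$. The second shows that $\lambda$ respects
inclusions. Multiplicativity is clear, so $\lambda$ extends to $A$ by maximality.

Finally, $\lambda(b)$ takes values in $\CF\otimes_{C(Y)}C(Y)bA'$. Operator fields
over $Y_u$ act on this module, and $\lambda(b)T=T^u\lambda(b)$. So the left side of
\eqref{eq:comm} is at most
$\|\delta\lambda(b)\|=\|1\otimes\delta bb^*\delta\|^{1/2}\le\|\delta b\|$.
\end{proof}

For $\rho=n+\tau$, with $n\ge1$ an integer and $0\le\tau<1$, put
\[
v_\rho=(1-\tau)\,n\,\xi_{n,1}+\tau\,(n+1)\,\xi_{n+1,1}\in V .
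\]

\begin{lemma}\label{lem:weights}
There are fields of weights $\alpha_\rho$, for $\rho\ge1$, with the following
properties.
\begin{enumerate}
\item $\alpha_\rho^{-1}\in\CK(V)$, $\alpha_\rho\xi_{n,s}\in V$, and
$\|\alpha_\rho-\alpha_{\rho'}\|\le|\rho-\rho'|$.
\item $\|(\alpha_\rho-1)v_\rho\|\le(\rho+1)2^{1-\rho}$. For each $u$ and all large
$\rho$, we have $\|\alpha_\rho-\alpha_\rho^u\|\le2^{1-\rho}$ on $Y_u$.
\item Let $w$ be a finite linear combination of the $\xi_{n,s}$. Then
$R_\hbar(\alpha_\rho,w)\in C_0(\RR,\CK(\CF))$ and $p_\hbar(w)\in\CL(\CF)$. Both are
norm continuous in $\hbar$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h\in\CK(V)$ be a strictly positive contraction. The maps $T\mapsto T|_{Y_u}$
and $T\mapsto T^u$ are nondegenerate $*$-homomorphisms $\CK(V)\to\CK(V|_{Y_u})$. So
their difference tends weakly to $0$ along the approximate unit $\min(1,mh)$. By
convexity, we can choose $h_j$ in the convex hull of $\{\min(1,mh):m\ge j\}$ such
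that
\[
\|h_j-h_j^u\|\le2^{-j}\ \text{ on }Y_u,\qquad\|(1-h_j)\xi\|\le2^{-j}.
\]
Here $u$ runs through the first $j$ elements of $S$. The vector $\xi$ runs through
the first $j$ of the $\xi_{n,s}$ and through all $\xi_{n,1}$ with $n\le j$. Put
\[
\alpha_\rho=1+\sum_{j>\rho}\min(1,j-\rho)\,(1-h_j).
\]
This is obtained by applying to $h$ a continuous function on $(0,1]$ that tends to
$\infty$ at $0$. Items (i) and (ii) follow by summing the series.

For (iii), write $\alpha=\alpha_\rho$. The operator $\partial_{\min(\alpha,m)}$ is
adjointable in each degree, so it has an adjointable resolvent. In each fiber, it
agrees with $\partial_\alpha$ on the Fock space of the spectral subspace
$\{\alpha\le m\}$. On the orthogonal complement both have absolute value at least
$m$. So the resolvents differ by at most $2/m$, and that of $\partial_\alpha$ is
adjointable.

In degree $d$, the operator $\exp(-\partial_\alpha^2)$ is a compression of the
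$d$-th tensor power of $e^{-\alpha^2}\oplus e^{-\alpha^2}$. So it is compact there,
with norm at most $e^{-d}$. Hence $\partial_\alpha$ has compact resolvent. Both
adjointability and compactness survive bounded adjointable perturbations, and
$\|R_\hbar\|\le(1+x^2)^{-1/2}$. The same reasoning with $\alpha=1$ shows that
$p_\hbar(w)$ is adjointable. Continuity in $\hbar$ follows from the relative bound
in the proof of Lemma \ref{lem:osc}(i).
\end{proof}

\subsection{Factoring through a proper algebra}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Passing to a subsequence of the kernels, assume that $n^2\|k_n(1,u)b-b\|\to0$ for
$b$ in a dense subset of each $A_u$. Take $\bar k_n$ and $F_n$ from
Lemma \ref{lem:reg}.

\smallskip\noindent\emph{Step 1: a split embedding.}
Let $A'\subseteq A_\fc$ be generated by $A$ and the $\bar k_n(s,t)$. Give elements
of $A_u$ degree $u$, give $\bar k_0(s,t)$ degree $r(s\wedge t)$, and give the other
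$\bar k_n(s,t)$ degree $1$. Let $A'_s$ be the closed span of the products of
generators with total degree at most $s$. This grades $A'$, and
$A'_s\subseteq(A_s)_\fc$ by \eqref{eq:ideal}. So $A'\subseteq A_\fc$ is a graded
asymptotic morphism, and it is left inverse to the inclusion $A\subseteq A'$.

The joint spectrum $Y'$ of the $\bar k_n(s,t)$ is a closed subset of $Y$. This gives
a map $C(Y)\to M(A')$, and Lemma \ref{lem:lambda} provides $\CE$ and $\lambda$. Let
$H=C_0(\RR)\otimes\CK(\CE)$, graded by
\[
H_s=C_0(\RR)\otimes\overline{\operatorname{span}}
\{|\eta\rangle a\langle\eta'|:\eta,\eta'\in\CF,\ a\in A'_s\}.
\]
For $b\in A_u$ we have $\lambda(b)|\eta\rangle=|u\eta\rangle b$. Hence
$\lambda(b)H_s\subseteq H_{us}$ and $C_0(\RR,\CK(\CF))\lambda(b)\subseteq H_u$. Let
$o\in\CF$ be the vacuum vector, and define
\[
\iota\colon C_0(-1,1)\otimes A\to H,\qquad
\varphi\otimes a\mapsto\varphi\otimes|o\rangle a\langle o|.
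\]
By Lemma \ref{lem:N}(i) and (iii), $\sN\iota$ has a left inverse in $E$-theory. It
is therefore enough to prove that $\sN\iota$ is zero in $E$-theory.

\smallskip\noindent\emph{Step 2: deforming $\iota$.}
Let $b\in A_u$ and $R=R_\hbar(\alpha_\rho,v_\rho)$. Over $Y_u$ we have
$R^u=R_\hbar(\alpha_\rho^u,uv_\rho)$. Lemmas \ref{lem:osc}(i) and
\ref{lem:weights}(ii) give
\[
\|R-R^u\|\le|v_\rho-uv_\rho|+o(1)\qquad\text{on }Y_u
\]
as $\rho\to\infty$, uniformly in $x$, $y$ and $\hbar$. With $n=\lfloor\rho\rfloor$,
\[
|v_\rho-uv_\rho|^2\le\sum_{j=n}^{n+1}2j^2\re(1-y_j(1,u)).
\]
By \eqref{eq:conv}, $|v_\rho-uv_\rho|\,b\to0$ for $b$ in a dense subset of $A_u$. So
\eqref{eq:comm} shows that $[R,\lambda(a)]\to0$ for every $a\in A$, uniformly in
$\hbar$. Also, $R$ is continuous in $\rho$ uniformly in $\hbar$, by
Lemma \ref{lem:osc}(i). Thus
\[
\beta_\rho(\varphi\otimes a)(\hbar)=
\varphi(x\epsilon+D_\hbar(\alpha_\rho,v_\rho))\,\lambda(a)
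\]
defines a graded asymptotic morphism
$\beta\colon C_0(-1,1)\otimes A\dashrightarrow C_b((0,1],H)$.

Use $1/\hbar$ as a second asymptotic parameter. Then $\beta$ gives a
$*$-homomorphism $\bar\beta$ into $(H_\fc)_\fc$. It is connected to $\iota$ by three
graded homotopies. First replace $1/\hbar$ by $1+\tau(1/\hbar-1)$ and let $\tau$ go
from $1$ to $0$; this freezes $\hbar$ at $1$. Next scale $v_\rho$ linearly to $0$.
Finally let $\hbar$ go from $1$ to $\infty$. The estimates above are uniform along
these paths. The last one ends at $\iota$, because $\partial_\alpha$ kills the
vacuum and $|\partial_\alpha|\ge1$ on its orthogonal complement.

\smallskip\noindent\emph{Step 3: the intermediate algebra.}
Let $\kappa\colon[0,\infty)\to[0,1]$ be continuous, equal to $0$ on $[0,5]$ and to
$1$ on $[6,\infty)$. Put $\kappa_\rho=\kappa(|v_\rho|)$. For
$n=\lfloor\rho\rfloor\ge12$ we have
$1-\kappa_\rho\le2\sum_{j=n}^{n+1}(1-y_j(1,1))$. So $(1-\kappa_\rho)\lambda(a)\to0$
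for all $a\in A$. Hence $\beta$ is also represented by
$\varphi\otimes a\mapsto g_{\rho,\varphi}\lambda(a)$, where
\[
g_{\rho,\varphi}(\hbar)=\kappa_\rho\,\varphi(x\epsilon+D_\hbar(\alpha_\rho,v_\rho)).
\]

From now on we work modulo functions that vanish as $\hbar\to0$, that is, in
$M(H)_\fc\supseteq H_\fc$. Consider words in the letters $g_{\rho,\varphi}$,
$z\in C(Y)$, and $\lambda(b)$ with $b\in A_u$. The first two kinds have degree $1$,
and the last has degree $u$. Let $Q^0_t\subseteq(H_t)_\fc$ be the closed span of the
words of degree $t$ that contain at least one $g$ and at least one $\lambda$. Put
\[
Q_s=\sum_{t\in S}Q_t^0\cap(H_{s\wedge t})_\fc,\qquad Q=\sum_sQ_s .
\]
Since $(s\wedge t)(s'\wedge t')\le ss'\wedge tt'$, this is a separable graded
algebra, and $Q_s^0\subseteq Q_s\subseteq(H_s)_\fc$. So $\bar\beta$ is the composite
of two graded asymptotic morphisms
\[
C_0(-1,1)\otimes A\dashrightarrow Q\dashrightarrow H .
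\]
If $Q$ is proper, then $\sN\iota$ factors through $\sN Q\sim0$ by
Proposition \ref{prop:proper}, and we are done.

\smallskip\noindent\emph{Step 4: $Q$ is proper.}
Let $\varphi\ge0$, and let $b\in A_1$ be positive. Then $g_{\rho,\varphi}$ commutes
with $\lambda(b)$, so $a=g_{\rho,\varphi}\lambda(b)$ is positive. These elements
generate $Q$ as an ideal. Indeed, $C(Y)$ commutes with the letters $g$, so every
word can be written with some $g$ next to some $\lambda$, and $A_u=A_1A_uA_1$. We
show that $a$ is wandering, with $F=F_n\cup F_{n+1}$ and $n=\lfloor\rho\rfloor$.

Let $w$ be a finite linear combination of the $\xi_{j,s}$, and let $p(w)$ be the
class of $\hbar\mapsto p_\hbar(w)$. By Lemma \ref{lem:osc}(ii), $p(w)$ commutes with
every letter $g$. By \eqref{eq:comm} with $\delta=0$, we have
$\lambda(b')p(w)=p(uw)\lambda(b')$ for $b'\in A_u$. Hence
\begin{equation}\label{eq:cov}
q\,p(w)=p(tw)\,q\qquad(q\in Q_t^0).
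\end{equation}

Write $v=v_\rho$. Fix $q\in Q_t^0\cap(H_{s\wedge t})_\fc$ and put $m=aqa$, which
lies in the same space. Lemma \ref{lem:osc}(iii) gives $p(v)m=m=mp(v)$, and then
\eqref{eq:cov} gives $p(tv)m=m$. By Lemma \ref{lem:osc}(ii),
\[
c(v-tv)\,m=p(tv)\,c(v-tv)\,p(v)\,m .
\]
So Lemma \ref{lem:osc}(iv) yields $\bigl\||v-tv|\,zm\bigr\|\le4\|zm\|$ for all
$z\in C(Y)$. Write $\{z\in C(Y):zm=0\}=C_0(Y\setminus Z)$ with $Z$ closed. The last
inequality shows that $|v-tv|\le4$ on $Z$. The factor $\kappa_\rho$ shows that
$|v|\ge5$ on $Z$. Also $Z\subseteq Y'$.

Suppose that $y\in Z$ satisfies $y_0(t,f)=0$ for all $f\in F$. Then \eqref{eq:decay}
gives $\re\langle v,tv\rangle(y)\le1$. So $|v-tv|^2(y)\ge25-2>16$, a contradiction.
Thus the functions $y_0(t,f)$, for $f\in F$, have no common zero on the compact set
$Z$. It follows that there are $z_f\in C(Y)$ with
\[
m=\sum_{f\in F}y_0(t,f)\,z_f\,m .
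\]
Each summand lies in $Q_t^0$. The function $y_0(t,f)$ acts through
$\bar k_0(t,f)\in A'_{r(t\wedge f)}$, and $r(t\wedge f)(s\wedge t)=s\wedge f\wedge t$.
So the summand indexed by $f$ lies in
$Q^0_t\cap(H_{s\wedge f\wedge t})_\fc\subseteq Q_{s\wedge f}$. This proves that
$aQ_sa\subseteq\sum_{f\in F}Q_{s\wedge f}$.
\end{proof}

\section{Applications to groupoids, Cartan subalgebras and essential algebras}
\label{sec:apps}

\subsection{Amenable groupoids}
A \emph{weak expectation} on a graded algebra $A$ is a contraction
$P\colon A\to A_1^{**}$ with $P(b)=k_0(s,1)b$ for $b\in A_s$. The algebra
$\Cred(\CB)$ has one \cite{BEM}. Weak expectations pass to graded quotients and to
the subalgebras $aAa$.

For $f\in S$, the formula $P_f(b)=k_0(s,f)b$, for $b\in A_s$, then defines a
contraction $P_f\colon A\to A_f^{**}$. This is because $P_f(a)c^*=P(ac^*)$ for all
$c\in A_f$. The next lemma is a variant of the weak containment theorem in
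\cite{BM}.

\begin{lemma}\label{lem:wc}
Suppose that $A$ has a weak expectation, and has the Haagerup property with kernels
of bounded support. Then $A$ is maximal, and so $\sN A\sim0$.
\end{lemma}
\begin{proof}
Let $\pi\colon\widetilde A\to A$ be the quotient map from the universal algebra of
$(A_s)$. Apply Lemma \ref{lem:lambda} to $\widetilde A\subseteq\widetilde A^{**}$ and
the kernels $k_n$ themselves. Compressing by $\xi_{n,1}$ gives contractions
$M_n\colon\widetilde A\to\widetilde A^{**}$ with $M_n(b)=k_n(1,s)b$ for $b\in A_s$.
Hence $M_n(a)\to a$ in norm for all $a$.

Let $f_1,\dots,f_l$ bound the support of $k_n$. Then
\begin{equation}\label{eq:fourier}
M_n(a)=\sum_{i=1}^lk_n(1,f_i)\prod_{j<i}\bigl(1-k_0(f_i,f_j)\bigr)P_{f_i}(\pi(a)).
\end{equation}
Indeed, for $a\in A_s$, condition (K3) lets us replace $f_i$ by $s$ in the factors
in front of $P_{f_i}$. The sum then becomes $k_n(1,s)\bigvee_ik_0(s,f_i)\,a$, which
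is $k_n(1,s)a$. So every $M_n$ vanishes on $\ker\pi$, and $\ker\pi=0$.
\end{proof}

Theorem \ref{thm:main}, Example \ref{ex:groupoid} and Lemma \ref{lem:wc} together
prove Theorem \ref{B}.

\subsection{The UCT}
\begin{theorem}\label{thm:uct}
Let $A$ be a nuclear graded algebra with a weak expectation, and let $A_1$ be of
type I. Then $\sN A\sim0$, and $A$ satisfies the UCT.
\end{theorem}
\begin{proof}
The hypotheses pass to graded quotients and to the subalgebras $aAa$. Every nonzero
type I algebra has a nonzero commutative hereditary subalgebra. By
Lemma \ref{lem:N}(iii) and (iv), we may thus assume that $A_1=C_0(X)$ when proving
$\sN A\sim0$. We check the hypothesis of Lemma \ref{lem:wc} by the argument of
\cite[Theorem 5.6.18]{BO}; see \cite{BGHL} for untwisted non-Hausdorff groupoids.

Each $A_s$ is the space of $C_0$-sections of a Hermitian line bundle over $X_s$.
These bundles glue to a Fell line bundle over $G=G(A)$, as in \cite{BE}. Evaluating
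the $P_f(a)$ turns each $a\in A$ into a Borel section over $G$ with
$|a(g)|\le\|a\|$. On finite sums of homogeneous elements, multiplication is
convolution.

Take completely positive contractions $\Phi\colon A\to M_m(\mathbb C)$ and
$\Psi\colon M_m(\mathbb C)\to A$ with $\Psi\Phi$ close to the identity on a given
finite set. Using the square root of the Choi matrix, write
$\Psi(T)=\sum_{i,j,l}T_{ij}\eta_{li}^*\eta_{lj}$. After a small perturbation, the
$\eta_{lj}$ are finite sums of homogeneous elements, with degrees in a finite set
$F$. Put
\[
\zeta(g)=\Bigl(\sum_{l,j}|\eta_{lj}(g)|^2\Bigr)^{1/2},\qquad
\phi(g)=\sum_h\zeta(h)\zeta(hg),
\]
where $h$ runs through the arrows whose source is the range of $g$. Then $\phi$ is
Borel and positive definite, and it is supported on germs of elements of $F^*F$. On
units it equals $\Psi(1)(x)\le1$, so $0\le\phi\le1$. By the Cauchy--Schwarz
inequality, $|\Psi(T)(g)|\le\|T\|\phi(g)$. Hence
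\[
|b(g)|\le\|b\|\,\phi(g)+\|\Psi\Phi(b)-b\|\qquad(b\in A).
\]
Every arrow has a neighborhood on which $|b|=\|b\|=1$ for some homogeneous $b$. So a
sequence of such approximations gives $\phi_n\to1$ locally uniformly. By
Example \ref{ex:groupoid} and Lemma \ref{lem:wc}, $\sN A\sim0$.

Return to a general type I unit fiber. The algebra $\sN_nA\boxtimes\sO$ is proper.
Its unit fiber lies in the type I algebra
$A_1\otimes(\CK\otimes\CT_0)^{\otimes n}\otimes\CK$. By
Proposition \ref{prop:proper} it is of type I, so it satisfies the UCT.

Let $C$ be separable with $K_*(C)=0$. By \eqref{eq:ext}, all the maps
$E_*(\sN_{n+1}A,C)\to E_*(\sN_nA,C)$ are isomorphisms. The Milnor sequence then
gives $E_*(A,C)\cong E_*(\sN A,C)=0$. Since $A$ is nuclear, $KK_*(A,C)=0$. This
vanishing, for all such $C$, is equivalent to the UCT \cite[Theorem 23.10.5]{Bla}.
\end{proof}

Theorem \ref{C} follows. For item (i), use the Fell bundle of a twisted groupoid
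\cite{BE}. For item (ii), use Exel's theorem \cite{Exe}: a separable algebra with a
noncommutative Cartan subalgebra $B$ is the reduced algebra of a Fell bundle over a
countable inverse semigroup, with unit fiber $B$.

\begin{proof}[Proof of Corollary \ref{D}]
Let $A=\Cred(G)$, let $J$ be its singular ideal, and let $D$ be the invariant set of
dangerous units. Elements of $J$ vanish at all arrows outside $G|_D$; see
\cite[\S7]{KM}. The proof of Theorem \ref{thm:uct} provides kernels of bounded
support. For $a\in J$, the Borel sections $P_f(a)$ vanish off $D$. So
\eqref{eq:fourier} gives $a=1_Da$ in $A^{**}$.

Let $\pi$ be a factor representation of $J$, extended normally to $A^{**}$. Since $D$
is countable, $p=\pi(1_{\{x\}})\ne0$ for some $x\in D$. The corner $p\,\pi(J)''p$ is
generated by a representation of the virtually abelian group $G_x^x$. So $\pi$ is of
type I. Thus $J$ is of type I, and $A/J$ satisfies the UCT by Theorem \ref{thm:uct}
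and the two-out-of-three property.

The groupoid of germs of $T$ is Borel amenable \cite{Sca}, so its reduced algebra is
nuclear \cite{Ren,BGHL}. Its dangerous units are the dyadic points, and these have
isotropy $\ZZ^2$.
\end{proof}

\subsection{Counterexamples}\label{sec:limits}
In the following examples $S=\Gamma\sqcup\{\theta\}$ is a group with a zero $\theta$
adjoined.

\begin{example}[Proper Hausdorff spaces do not suffice]\label{ex:dumbbell}
Let $\Gamma=\ZZ$ act trivially on $[0,1]$, and let $\theta$ have domain $(0,1)$. The
groupoid of germs is amenable. Its $C^*$-algebra is $C(Z)$, where
$Z=(\{0,1\}\times\TT)\cup([0,1]\times\{1\})$, and $K_1(C(Z))=\ZZ^2$.

Let $Y$ be a Hausdorff $S$-space that is proper in the sense of
\cite[Definition 6.1]{Mar}, and let $Y_\theta$ be the domain of $\theta$. A boundary
point of $Y_\theta$ would be fixed by $\ZZ$ with pairwise distinct germs, which
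properness forbids. So $Y=Y_\theta\sqcup Y'$ with both parts open. An equivariant
asymptotic morphism defined on the first part takes values in the fiber $C_0(0,1)$.
One defined on the second part is just a morphism of bundles over $\ZZ$.

In both cases its descent lifts along $C([0,1]\times\TT)\to C(Z)$. Suspending, and
stabilizing by compact operators with an inner action, do not affect this. So the
image of the assembly map of \cite{Mar} in $K_1$, for $D_0=\emptyset$, has rank at
most one. By contrast, $\mu_{C(Z)}$ is an isomorphism by Theorem \ref{C}.
\end{example}

\begin{example}[Reduced algebras]
This phenomenon goes back to \cite{HLS}. Let the free group $\Gamma=\mathbb F_2$ act
trivially on $[0,1]$, and let $\theta$ have domain $[0,1)$. The functions equal to
$1$ on units and to $e^{-|g|/n}$ on the isotropy group at $1$ give the Haagerup
property. The maximal algebra has $K_0=\ZZ$. The reduced algebra is
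$C[0,1]\oplus\Cred(\mathbb F_2)$, which has $K_0=\ZZ^2$. By
Theorem \ref{thm:assembly}(ii) they have the same $\Ktop$. So the reduced assembly
map is not surjective.
\end{example}

\begin{example}[Essential algebras]
Let $\pi$ be a unitary representation of a countable group $\Gamma$ on a separable
Hilbert space $\mathcal H$. Inside $C([0,1],\CL(\mathcal H))$, put
\[
B_\theta=C_0([0,1),\CK(\mathcal H)),\qquad B_g=B_\theta+\mathbb C\pi(g).
\]
This is a saturated Fell bundle with type I unit fiber. The ideal $B_\theta$ is
essential in $B_1$ and lies below every fiber. So the essential expectation of
\cite{KM} is the canonical $*$-homomorphism into $M(B_\theta)$. Hence
\[
\Cess(\CB)=B_\theta+C^*(\pi(\Gamma)),
\]
which is homotopy equivalent to $C^*(\pi(\Gamma))$. Every separable unital algebra
has the form $C^*(\pi(\Gamma))$, and $\Cess(\CB)$ is nuclear when that algebra is.
So the UCT for nuclear essential algebras over type I unit fibers is equivalent to
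the UCT for all separable nuclear algebras.

Now take $\Gamma=\ZZ$ and the trivial representation on $\mathbb C$. Then $\CB$ comes
from an amenable groupoid, and $\Cess(\CB)=C[0,1]$. Theorems \ref{thm:assembly}(ii)
and \ref{thm:main} give $K_1^{\rm top}(S;\Cess(\CB))\cong K_1(\Cmax(\CB))=\ZZ$. So the
essential assembly map is not injective.
\end{example}

We close with what our method leaves open. It needs central kernels that converge in
norm. The approximation property of \cite{BM} provides coefficients that are only
approximately central.

\begin{question}\label{question}
Is the assembly map an isomorphism for every separable Fell bundle with the
approximation property? Does $\Cess(G)$ satisfy the UCT for every second countable
amenable \'etale groupoid $G$?
\end{question}

\end{document}
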